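\documentstyle[preprint,aps]{revtex}
\begin{document}

\title{Strange vector form factors of the nucleon in the SU(3) chiral soliton with both pionic and kaonic clouds, to all orders in $m_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the strange vector form factors of a chiral soliton at their first nonvanishing order in $1/N_c$. All kaon modes are included, $m_s$ is not expanded, and the pion and the kaon keep their own Yukawa tails. The mode sum is reduced to a positive measure on closed paths. It follows, to all orders in the soliton field, that the kaonic cloud is antistrange at every radius and circulates with the nucleon spin. Its contributions to $\langle r^2\rangle_s$ and $\mu_s$ are therefore negative. Outside a compact core this cloud is the complete strange current, and it needs no cutoff. For a convex profile the radius of the canonical strangeness density, core included, is negative for every $m_s$. The magnitudes of all these quantities are completely monotone in $m_K^2$. One further term in the current is required by the anomaly. With it included, the total radius is negative in both the heavy-kaon and the light-kaon limit.
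\end{abstract}

\section{Introduction}

The nucleon matrix element of $\bar s\gamma_\mu s$ is a pure sea-quark quantity which can be reached through neutral currents~\cite{km}. Parity-violating electron scattering is still compatible with zero. Lattice QCD at the physical point now gives~\cite{lat}
\[
\langle r^2\rangle_s=-0.00545(49)(26)\ {\rm fm}^2,\qquad \mu_s=-0.01792(195)(18)\ \mu_N .
\]

Analytic approaches have not agreed even on these signs. Jaffe's pole fit~\cite{jaffe} gives a positive radius. Kaon loops, taken to second order in the kaon--baryon coupling, give negative values for both quantities~\cite{loops}. Chiral perturbation theory leaves both open because of singlet counterterms~\cite{chpt}.

Kim, Watabe and Goeke~\cite{kwg} used the SU(3) chiral quark-soliton model ($\chi$QSM), quantized as a rigid rotator, to first order in $m_s$. The rotator has one profile function, so they had to choose between a correct pion tail and a correct kaon tail. These choices gave $\langle r^2\rangle_s=-0.35$ and $-0.095\ {\rm fm}^2$, a difference they explained by a law $\langle r^2\rangle_s\propto1/\mu$ in the Yukawa mass $\mu$. With the kaon tail the radius became $+0.077\ {\rm fm}^2$ at $m_s=0$, and they left the effect of higher orders in $m_s$ as an open question. Silva, Kim and Goeke~\cite{skg} corrected the quantization and found that $\mu_s$ turned from negative to slightly positive. They still had to treat the two tails as a systematic error. The Yabu--Ando method~\cite{ya} sums powers of $m_s$ in the collective Hamiltonian, but it also keeps a single profile.

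Cherman and Cohen~\cite{cc} showed that all such calculations omit continuum kaon modes, which enter at the same order in $1/N_c$ as the collective mode. They found the mode sum for the scalar density to be divergent, and concluded that a soliton Lagrangian on its own predicts no strange matrix element. The corresponding sum for the soliton mass was studied in Ref.~\cite{sw}.

In this paper we carry out the mode sum for the vector current, using the kaon fluctuations of Callan and Klebanov~\cite{ck}. This removes the choice of tail, the expansion in $m_s$ and the restriction to one mode. We find that the sum has a positivity property, from which exact signs and monotonicity laws follow. Several of them do not depend on the regulator, so the soliton does have predictive content. The tools are standard: the Feynman--Kac formula, the worldline representation~\cite{fk} and the symmetrization behind Chebyshev's covariance inequality. To our knowledge the positivity property and its consequences are new.

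The scope is limited in two ways. We use the local mesonic form of the soliton action and not the full quark determinant. We obtain inequalities and limiting formulae, and no numbers that compete with the lattice values.

Section II derives the expressions for the form factors. Section III proves the results and compares them with earlier work. Section IV summarizes what is and is not established. The appendix contains the algebra.

\section{General formalism}

The leading terms in the gradient expansion of the $\chi$QSM are the two-derivative chiral Lagrangian, its mass term and the Wess--Zumino--Witten (WZW) term~\cite{review}. We write
\begin{equation}
U=\xi\exp\left[\frac{i\sqrt2}{f_\pi}\left(\begin{array}{cc}0&K\\K^\dagger&0\end{array}\right)\right]\xi,\qquad
\xi={\rm diag}\left(e^{inP(r)/2},1\right),\qquad n=\vec\tau\cdot\hat r ,
\end{equation}
with $f_\pi=93$ MeV, and define
\[
\Gamma_\mu=\textstyle\frac12(\xi^\dagger\partial_\mu\xi+\xi\partial_\mu\xi^\dagger),\qquad
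u_\mu=\frac12(\xi^\dagger\partial_\mu\xi-\xi\partial_\mu\xi^\dagger),\qquad D_\mu=\partial_\mu+\Gamma_\mu .
\]
As in Refs.~\cite{jaffe,kwg}, the $s$ quark has charge $+1$ under $\hat Q_s={\rm diag}(0,0,1)$.

The strange current vanishes for every $U$ that commutes with $\hat Q_s$. The classical soliton, the pion and $\eta$ fluctuations, and the one-loop shift of $P(r)$ therefore contribute nothing. The first nonvanishing order in $1/N_c$ is the kaon loop, governed by~\cite{ck}
\begin{equation}
{\cal L}=(D_\mu K)^\dagger D^\mu K-(m_K^2+W)K^\dagger K-iV^\mu\left[K^\dagger D_\mu K-(D_\mu K)^\dagger K\right].
\label{L}
\end{equation}
Here $V^\mu=N_cB^\mu/4f_\pi^2$, where $B^\mu$ is the baryon current of the hedgehog. At rest
\begin{equation}
V\equiv V^0=-\frac{N_c\,P'\sin^2P}{8\pi^2f_\pi^2r^2},\qquad \int d^3x\,V=\frac{N_c}{4f_\pi^2}.
\end{equation}
The two-derivative and mass terms give $W=-\frac14(P'^2+2\sin^2P/r^2)-m_\pi^2\sin^2(P/2)$. We allow any bounded radial Lorentz scalar $W$, which may also represent the core. Stabilizing terms with more derivatives are treated in Sec.~III.

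The profile $P$ has the pion tail and does not depend on $m_s$. The kaon propagates with its own mass, and $m_s$ enters only through $m_K^2$.

The strange current is $J_s=J_K+J_V+J_a$, where (see the appendix)
\begin{eqnarray}
J_K^\mu&=&-i\left[K^\dagger D^\mu K-(D^\mu K)^\dagger K\right],\qquad J_V^\mu=2V^\mu K^\dagger K,\nonumber\\
J_a^\mu&=&\frac{N_c}{6\pi^2f_\pi^2}\,\epsilon^{\mu\nu\alpha\beta}\partial_\nu\left(K^\dagger u_\alpha D_\beta K\right),\qquad \epsilon^{0123}=1 .
\label{J}
\end{eqnarray}
We call $J_K$ the {\em kaonic cloud}. The sum $J_c=J_K+J_V$ is the {\em canonical current}, the Noether current of Eq.~(\ref{L}) that defines strangeness in the bound-state approach~\cite{weigel}. The term $J_a$ is an {\em anomalous polarization} with no net charge. Both $J_V$ and $J_a$ vanish in any region where the pion field does.

Let $\rho=\langle J_s^0\rangle$. Let $\rho^M$ be the angular average of $\langle(\vec x\times\vec J_s)_z\rangle$ for a soliton rotating about the $z$ axis with $\Omega=1/2I_1$, where $I_1$ is the SU(2) moment of inertia. The Sachs form factors are
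\begin{equation}
G_E^s(Q^2)=\int d^3x\,j_0(Qr)\,\rho,\qquad G_M^s(Q^2)=M_N\int d^3x\,\frac{3j_1(Qr)}{Qr}\,\rho^M .
\end{equation}
Subscripts $K,V,c,a$ will denote the contributions of the separate currents.

The kaon modes are labelled by $\kappa=-(\vec\tau\cdot\vec L+1)=\pm1,\pm2,\dots$, with degeneracy $2|\kappa|$. After continuing the frequency, $E\to i\omega$, the operator acting on $rK$ is
\begin{equation}
A_\kappa=H_\kappa+\omega^2+2i\omega V,\qquad
H_\kappa=-\frac{d^2}{dr^2}+\frac{\kappa^2+\kappa\cos P-\frac12\sin^2P}{r^2}+W+m_K^2 .
\label{A}
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(a)] $P$ is smooth and falls monotonically from $\pi$ to $0$, so that $V\ge0$. Both $P$ and $W$ decay exponentially.
\item[(b)] $H_\kappa\ge\varepsilon>0$ for all $\kappa$. This says that the hedgehog is stable against strange deformations.
\end{itemize}
We use a proper-time cutoff, as in the $\chi$QSM:
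\[
\langle K(\vec x)K^\dagger(\vec y)\rangle=\int\frac{d\omega}{2\pi}\,{\cal G}(\omega;\vec x,\vec y),\qquad {\cal G}=\int_{T_0}^\infty dT\,e^{-TA}.
\]
Any non-negative weight in $T$ may replace the step at $T_0$. The canonical density is then
\begin{equation}
4\pi r^2\rho_c(r)=2\sum_\kappa2|\kappa|\int\frac{d\omega}{2\pi}\,[V(r)-i\omega]\,{\cal G}_\kappa(\omega;r,r),
\label{rhoc}
\end{equation}
where the term $-i\omega$ gives $\rho_K$.

The operator $A_\kappa$ is not Hermitian, and the integrand has no evident sign. The following step produces one. The heat kernel of the real radial operator $H_\kappa$ is strictly positive. It defines a positive measure $d\nu_{\kappa,T}$ on closed paths $r(\sigma)$, $0\le\sigma\le T$, which is invariant under cyclic shifts of $\sigma$. Write $\overline\varphi=T^{-1}\int_0^Td\sigma\,\varphi(r(\sigma))$ for a path average. The Feynman--Kac formula, together with the shift invariance, gives
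\begin{equation}
{\rm Tr}\left[\varphi\,e^{-TA_\kappa}\right]=\int d\nu_{\kappa,T}\;\overline\varphi\;e^{-T\omega^2-2i\omega T\overline V}.
\end{equation}
On each path the frequency integral is Gaussian:
\begin{equation}
\int\frac{d\omega}{2\pi}\,\{1,\ i\omega\}\,e^{-T\omega^2-2i\omega T\overline V}=\{1,\ \overline V\}\,\frac{e^{-T\overline V^2}}{\sqrt{4\pi T}} .
\label{gauss}
\end{equation}
The integrals may be exchanged because the factor containing $V$ is a pure phase. We arrive at the positive measure
\begin{equation}
d{\cal P}=\sum_\kappa2|\kappa|\,\theta(T-T_0)\,\frac{dT}{\sqrt{4\pi T}}\;e^{-T\overline V^2}\,d\nu_{\kappa,T},
\end{equation}
in terms of which
\begin{equation}
\int d^3x\,\varphi\,\rho_K=-2\int d{\cal P}\;\overline\varphi\;\overline V,\qquad
\int d^3x\,\varphi\,\rho_c=2\int d{\cal P}\left(\overline{\varphi V}-\overline\varphi\;\overline V\right).
\label{cov}
\end{equation}
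Define a kernel $w$ by $\int dr\,dr'\,\varphi(r)w(r,r')\psi(r')=2\int d{\cal P}\,\overline\varphi\,\overline\psi$. Our final expressions for the electric density are
\begin{eqnarray}
4\pi r^2\rho_K(r)&=&-\int_0^\infty dr'\,w(r,r')\,V(r'),\label{main1}\\
4\pi r^2\rho_c(r)&=&\int_0^\infty dr'\,w(r,r')\,[V(r)-V(r')].\label{main2}
\end{eqnarray}
Undoing the Gaussian integral expresses $w$ through radial operators:
\begin{equation}
w(r,r')=4\sum_\kappa|\kappa|\int\frac{d\omega}{2\pi}\int_{\sigma+\sigma'>T_0}\frac{d\sigma\,d\sigma'}{\sigma+\sigma'}\;e^{-\sigma A_\kappa}(r,r')\,e^{-\sigma'A_\kappa}(r',r).
\label{w}
\end{equation}

Let ${\cal S}(R)$ be the strangeness inside radius $R$. The anomalous polarization adds to it the surface term
\begin{equation}
{\cal S}_a(R)=-\frac{N_c\sin P(R)}{12\pi^2f_\pi^2R^2}\sum_\kappa2|\kappa|\,[\kappa+\cos P(R)]\int\frac{d\omega}{2\pi}\,{\cal G}_\kappa(\omega;R,R).
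\label{Sa}
\end{equation}

For the magnetic density we pass to corotating coordinates. There $D_t=\partial_t-i\Omega\Lambda$, where $\Lambda=-iD_\phi$ is the covariant orbital angular momentum, while $V^\mu D_\mu=V\partial_t$. To first order in $\Omega$ the kaon operator therefore changes by $\delta A=-2i\omega\Omega\Lambda$. Since $(\vec x\times\vec J_K)_z=-2\,{\rm Re}\,K^\dagger\Lambda K$, first-order perturbation theory gives
\begin{eqnarray}
4\pi r^2\rho^M_K(r)&=&-4\Omega\sum_{\kappa\kappa'}\int dr'\,M_{\kappa\kappa'}(r,r')\int\frac{d\omega}{2\pi}\,i\omega\nonumber\\
&&\times\int_{\sigma+\sigma'>T_0}d\sigma\,d\sigma'\;e^{-\sigma A_{\kappa'}}(r,r')\,e^{-\sigma'A_\kappa}(r',r),
\label{mag}\\
M_{\kappa\kappa'}(r,r')&=&\sum_m\langle\kappa m|\Lambda(r)|\kappa'm\rangle\langle\kappa'm|\Lambda(r')|\kappa m\rangle .
\end{eqnarray}
None of these expressions involves an expansion in $m_s$, $V$ or $P$.

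\section{Results and Discussions}

We call $F$ {\em completely monotone} if $(-\partial/\partial m_K^2)^kF>0$ for all $k\ge0$, throughout the range where (b) holds. We say that the core is {\em compact} if $P=W=0$ for $r\ge a$.

\subsection{The strange electric form factor}

{\bf Result 1.} {\em The kernel $w(r,r')$ is symmetric, positive and completely monotone. For $r\ne r'$ it has a finite limit as $T_0\to0$. Hence $\rho_K(r)<0$ at every radius, and $-\rho_K$ is completely monotone. Outside a compact core $\rho_K$ is the complete strange density and is finite without a cutoff.}

Symmetry and positivity follow from the definition of $w$. Positivity is strict because the heat kernel connects any two radii. The kaon mass enters $d{\cal P}$ only through $e^{-m_K^2T}$, so each derivative $-\partial/\partial m_K^2$ inserts a factor $T>0$.

At large $T$ the integral converges by (b). At small $T$ we write the partial-wave sum in Eq.~(\ref{w}) as an angular integral of three-dimensional kernels and use the diamagnetic inequality~\cite{fk},
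\begin{equation}
\|e^{-\sigma A}(\vec x,\vec y)\|\le(4\pi\sigma)^{-3/2}\exp\left[-\frac{|\vec x-\vec y|^2}{4\sigma}-\sigma\omega^2+\sigma\sup|W|\right].
\label{dia}
\end{equation}
Since $|\vec x-\vec y|\ge|r-r'|$, the integrals converge at $\sigma,\sigma'\to0$ when $r\neq r'$. The remaining statements follow from Eq.~(\ref{main1}), because $V\ge0$ and $J_V=J_a=0$ for $r>a$.

The shape of the tail can also be found. At $T_0=0$ we have ${\cal G}(-\omega)={\cal G}^\dagger(\omega)$ and ${\cal G}-{\cal G}^\dagger=-4i\omega\,{\cal G}V{\cal G}^\dagger$. Outside a compact core this gives
\begin{equation}
\rho(\vec x)=-4\int\frac{d\omega}{2\pi}\,\omega^2\,{\rm tr}\,({\cal G}V{\cal G}^\dagger)(\vec x,\vec x).
\end{equation}
For $r\to\infty$ write ${\cal G}(\vec x,\vec y)\simeq e^{-qr}\Phi_\omega(\hat r,\vec y)/4\pi r$, with $q=\sqrt{m_K^2+\omega^2}$. The region $\omega^2\sim m_K/r$ dominates, and
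\begin{equation}
\rho(r)\simeq-\frac{m_K^{3/2}}{16\pi^{5/2}}\,\frac{e^{-2m_Kr}}{r^{7/2}}\int d^3y\,V\,{\rm tr}\,\Phi_0\Phi_0^\dagger .
\end{equation}
The power $r^{-7/2}$ is that of a $P$-wave $K\bar K$ threshold. The rotator density with an imposed kaon tail falls as $P^2\sim e^{-2m_Kr}/r^2$, so it reproduces the exponent but misses the power.

Inside the core the positive density $\rho_V$ competes with the cloud. The next result decides this competition.

{\bf Result 2.} {\em Let $V(r)$ be non-increasing, as it is for every convex profile. Then the canonical density has zero total charge, and ${\cal S}_c(R)$ is positive and completely monotone for every $R>0$. For $k\ge1$ the moments $\langle r^{2k}\rangle_c$ are negative, with completely monotone magnitudes. For all $Q^2\ge0$,}
\begin{equation}
\frac{Q^2}{6}|\langle r^2\rangle_c|-\frac{Q^4}{120}|\langle r^4\rangle_c|\;\le\;G_{E,c}^s(Q^2)\;\le\;\frac{Q^2}{6}|\langle r^2\rangle_c| .
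\label{bounds}
\end{equation}

The integrand of Eq.~(\ref{main2}) is antisymmetric under $r\leftrightarrow r'$. The total charge therefore vanishes, and pairs of points inside $R$ cancel. What remains is
\begin{equation}
{\cal S}_c(R)=\int_0^Rdr\int_R^\infty dr'\,w(r,r')\,[V(r)-V(r')]>0 .
\end{equation}
Complete monotonicity is inherited from $w$. Integration by parts gives
\[
\langle r^{2k}\rangle_c=-2k\int_0^\infty dR\,R^{2k-1}{\cal S}_c(R),\qquad G^s_{E,c}=Q\int_0^\infty dR\,j_1(QR)\,{\cal S}_c(R).
\]
Equation~(\ref{bounds}) then follows from $x/3-x^3/30\le j_1(x)\le x/3$, valid for $x\ge0$.

It remains to check the statement about convex profiles. If $P$ is convex, $\vartheta=\pi-P$ is concave with $\vartheta(0)=0$. The three non-negative factors in
\[
V\propto\vartheta'\,(\vartheta/r)^2\,(\sin\vartheta/\vartheta)^2
\]
are then all non-increasing. This completes the proof.

The argument applies to each $\kappa$ and each $T$ separately, so a cutoff on partial waves gives the same signs. The canonical radius cannot change sign as $m_s$ is varied, in contrast to the linear approximation of Ref.~\cite{kwg}. Its magnitude is a decreasing function of $m_K^2$. Being the Laplace transform of a positive measure, it is also log-convex.

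\subsection{The total strange radius}

The full radius is $\langle r^2\rangle_s=\langle r^2\rangle_c-2\int dR\,R\,{\cal S}_a(R)$. The appendix evaluates it in two limits. Here $a$ denotes the length scale of the soliton.

For a heavy kaon, $m_Ka\gg1$ with $m_K^2T_0$ fixed, the leading term is
\begin{eqnarray}
\langle r^2\rangle_s&=&-\frac{N_c}{16\pi^2f_\pi^2}\left[\frac89+\frac{2X}{9\pi}\right]E_1(m_K^2T_0),\label{heavy}\\
X&=&\int_0^\infty dr\,\sin P\cos P\left(rP'^2+\frac{\sin^2P}{r}\right),\nonumber
\end{eqnarray}
where $E_1(x)=\int_x^\infty e^{-t}dt/t$. The canonical current contributes exactly $1$ to the bracket, whatever the profile. For $\tan(P/2)=(r_0/r)^k$ the symmetry $r\to r_0^2/r$ gives $X=0$, so the anomalous term is only $-1/9$ of the canonical one.

More generally, let $P$ be convex, and let $b$ be the factor by which $|P'|$ drops between the origin and the point $P=\pi/2$. Only this region contributes negatively to $X$, and in it $\vartheta/b\le r|P'|\le\vartheta$. Hence
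\begin{equation}
X\ge-\int_0^{\pi/2}d\vartheta\,\sin\vartheta\cos\vartheta\left(\vartheta+b\,\frac{\sin^2\vartheta}{\vartheta}\right)\ge-\frac\pi8-\frac b3 .
\end{equation}
The total radius (\ref{heavy}) is thus negative whenever $b\le36$. For comparison, the Atiyah--Manton profile~\cite{am} has $b=(4/3)^{3/2}\approx1.5$.

Some such condition is necessary. A convex profile that drops to $3\pi/4$ within a distance $\delta\ll a$ has $X\simeq-\frac14\ln(a/\delta)$. Result 2 therefore cannot be extended to $J_c+J_a$ for all convex profiles.

Equation~(\ref{heavy}) also shows that the radius diverges only as $\ln T_0$, with a coefficient independent of $m_K$. A counterterm can shift it by a constant. It cannot affect the derivatives with respect to $m_K^2$, whose signs in Result 2 are thus independent of the regularization.

For a light kaon, $m_Ka\ll1$ and $m_\pi=0$, in a soliton that solves the field equations of a chirally symmetric action, the leading logarithm is
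\begin{equation}
\langle r^2\rangle_s\simeq-\frac{1}{16\pi^2f_\pi^2}\left(N_c+\frac{45g_A^2}{N_c}\right)\ln\frac1{m_Ka}.
\label{light}
\end{equation}
The total radius is again negative. Its growth is logarithmic, as in chiral perturbation theory~\cite{chpt}. The $1/\mu$ law of the rotator arises because it gives the cloud a single Yukawa mass. In the mode sum that mass is replaced by $\sqrt{m_K^2+\omega^2}$ and integrated over $\omega$, which turns the power into a logarithm.

\subsection{The strange magnetic form factor}

{\bf Result 3.} {\em At every radius $\rho_K^M(r)<0$, and $-\rho^M_K$ is completely monotone. Outside a compact core this is the complete strange magnetic density, and it is finite without a cutoff. Every shell outside the core therefore contributes negatively to $\mu_s$.}

The rotation mixes partial waves, so we first need the sign of $M_{\kappa\kappa'}$. The appendix shows that
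\begin{equation}
\Lambda(r)=\alpha(r)\,L_z+\beta(r)\,nL_zn,\qquad \alpha=\cos^2(P/2),\quad\beta=\sin^2(P/2).
\label{Lam}
\end{equation}
The operator $L_z$ preserves $L$, so it connects $\kappa$ only to $\kappa$ and $-\kappa-1$. Since $n$ maps $\kappa$ to $-\kappa$, the operator $nL_zn$ connects $\kappa$ only to $\kappa$ and $1-\kappa$. The two can thus interfere only on the diagonal. Their diagonal elements are $mg_\kappa$ and $mg_{-\kappa}$, with the Land\'e factor
\[
g_\kappa=\frac{2\kappa+2}{2\kappa+1}\ge0 .
\]
With primes on $\alpha$ and $\beta$ denoting values at $r'$, we obtain
\begin{eqnarray}
M_{\kappa\kappa'}&=&\alpha\alpha'\sum_m|\langle\kappa m|L_z|\kappa'm\rangle|^2+\beta\beta'\sum_m|\langle\kappa m|nL_zn|\kappa'm\rangle|^2\nonumber\\
&&+\;\delta_{\kappa\kappa'}\,(\alpha\beta'+\beta\alpha')\,g_\kappa g_{-\kappa}\sum_mm^2\;\ge\;0 .
\end{eqnarray}
The inequality is strict, for example, for $\kappa=\kappa'=2$.

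Now apply the Feynman--Kac formula to both kernels in Eq.~(\ref{mag}). The two paths join into a closed path of duration $T=\sigma+\sigma'$ with positive weight. Its dependence on $\omega$ is again $e^{-T\omega^2-2i\omega T\overline V}$, because $V$ is the same in all partial waves. By Eq.~(\ref{gauss}) the factor $i\omega$ becomes $\overline V\ge0$. This proves the sign, and the factor $e^{-m_K^2T}$ gives complete monotonicity.

For $r>a$, a path has $\overline V\neq0$ only if it reaches the core. Such paths are suppressed by $e^{-(r-a)^2/T}$ at small $T$. This outweighs the powers of $1/T$ from the angular sums, so the limit $T_0\to0$ exists.

Inside the core $\rho^M_V=\frac23\Omega r^2\rho_V$ is positive and $J_a$ also contributes. Result 3 does not fix the sign of the total $\mu_s$.

\subsection{Stabilizing terms and comparison with other approaches}

Suppose the soliton is stabilized by a function of ${\rm tr}\,\partial_\mu U\partial^\mu U^\dagger$. This invariant has no term linear in $K$, so the kaon kinetic term is only multiplied by a Lorentz scalar $\zeta(r)$, which we take to be positive. The rescaling $K\to K/\sqrt\zeta$ restores Eq.~(\ref{L}) with $V/\zeta$, $m_K^2/\zeta$ and a new $W$. The mass factor becomes $\exp(-m_K^2\int d\sigma/\zeta)$. All sign and monotonicity statements persist, with Result 2 now requiring $V/\zeta$ to be non-increasing.

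With the Skyrme term each partial wave still obeys a single Sturm--Liouville equation~\cite{ck,cc}. In it $E^2$ is multiplied by
\[
y=1+\eta(p_1^2+2p_2^2),\qquad p_1=-P',\quad p_2=\frac{\sin P}{r},\quad \eta=\frac1{4e^2f_\pi^2},
\]
and the canonical density is $2(V-yE)|K|^2$. Dividing by $y$ gives the structure of Eqs.~(\ref{A}) and (\ref{rhoc}), with potential $V/y$ and a static operator that is self-adjoint with weight $y$. Its heat kernel is positive. Given stability, the sign and monotonicity statements of Results 1 and 2 therefore hold in the Skyrme model, with $V/y$ in place of $V$. We have not extended Result 3 to this case.

The function $V/y\propto p_1p_2^2/y$ increases with $p_2$, and it increases with $p_1$ when $\eta(p_1^2-2p_2^2)\le1$. It is thus non-increasing in $r$ for every convex profile obeying this inequality. The Atiyah--Manton profile $P=\pi(1-x)$, with $x=r/\sqrt{r^2+r_0^2}$, is convex and has
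\[
p_1\le\frac{\pi}{r_0},\qquad \frac{p_2}{p_1}=\prod_{k\ge2}\left(1-\frac{x^2}{k^2}\right)\ge\frac12 .
\]
It qualifies for $r_0^2\ge\pi^2\eta/2$, which includes its variational optimum $r_0^2\approx8.4\,\eta$.

Table~\ref{tab} compares the soliton treatments. The signs found here for the cloud agree with those of the lattice totals~\cite{lat}. They also show that the signs of the perturbative kaon loops~\cite{loops} survive, for the cloud, when the kaon rescatters from the soliton to all orders.

\begin{table}
\caption{Treatments of nucleon strangeness in chiral solitons.}
\label{tab}
\begin{tabular}{lllll}
Work & Kaon modes & $m_s$ & Tails & Outcome\\ \hline
Ref.~\cite{kwg} & collective & linear & $\pi$ or $K$ & sign of radius varies with $m_s$\\
Ref.~\cite{skg} & collective & linear & $\pi$ or $K$ & slightly positive $\mu_s$\\
Ref.~\cite{ya} & collective & all orders & $\pi$ & numerical values\\
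Ref.~\cite{cc} & all & chiral limit & massless & scalar density diverges\\
Present work & all & all orders & $\pi$ and $K$ & exact signs and monotonicity
\end{tabular}
\end{table}

\section{Summary and Conclusion}

We have summed all kaon modes in the strange vector current of a chiral soliton, with both Yukawa tails correct and without expanding in $m_s$. The kaonic cloud has negative electric and magnetic densities at every radius. For a convex profile the canonical density has an excess of $s$ quarks inside every sphere, so its radius is negative for every $m_s$. The magnitudes of these quantities are completely monotone in $m_K^2$. The complete current outside a compact core and the $m_K$ dependence of the radius are independent of the cutoff. They are predictions of the soliton which survive the objection of Ref.~\cite{cc}.

Three questions remain open. The sign of the total radius, anomalous polarization included, has been derived only in the limits (\ref{heavy}) and (\ref{light}). The sign of the core contribution to $\mu_s$ is not determined. Finally, we have not shown that the positivity extends to the nonlocal kaon self-energy of the full $\chi$QSM.

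\appendix
\section{}

{\em The WZW current.} Witten's current~\cite{witten} is the three-form
\[
-\frac{N_c}{48\pi^2}\,{\rm tr}\,\hat Q_s\left[(U^\dagger dU)^3+(dU\,U^\dagger)^3\right].
\]
Conjugate both Maurer--Cartan forms with $\xi$, which commutes with $\hat Q_s$. To the order needed their upper left block is $2u$. Their off-diagonal blocks are $i\sqrt2(DK\pm uK)/f_\pi$ and $i\sqrt2(DK^\dagger\mp K^\dagger u)/f_\pi$. The cross terms cancel between the two forms, leaving
\[
\frac{N_c}{6\pi^2f_\pi^2}\left[DK^\dagger uDK-K^\dagger u^3K\right]=\frac{N_c}{6\pi^2f_\pi^2}\left[d(K^\dagger uDK)-2K^\dagger u^3K\right].
\]
The last step uses $Du=0$ and $D^2=-u^2$. Since $u^3=-\frac32\pi^2B^0d^3x$, this is $J_a+J_V$.

{\em Angular algebra.} On a sphere, $u=\frac i2\sin P\,dn$ and $\Gamma=\sin^2(P/2)\,n\,dn$. With $do$ the element of solid angle,
\[
dn\wedge dK=-i\,\vec\tau\cdot\vec L\,K\,do,\qquad dn\wedge n\,dn=-2i\,do .
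\]
Hence $K^\dagger u\wedge DK=-\frac12\sin P\,K^\dagger(\kappa+\cos P)K\,do$, and Stokes' theorem gives Eq.~(\ref{Sa}). The angular part of $-r^2\vec D^2$ is
\[
\vec L^2+2\sin^2(P/2)\,\vec\tau\cdot\vec L+2\sin^4(P/2)=\kappa^2+\kappa\cos P-\textstyle\frac12\sin^2P,
\]
which gives Eq.~(\ref{A}). Finally, $nL_zn=L_z-in\,\partial_\phi n$ and $\Lambda=L_z-i\sin^2(P/2)\,n\,\partial_\phi n$, which gives Eq.~(\ref{Lam}).

As a check, insert the collective mode $K=-2if_\pi\sin(P/2)\,n\,\chi$, with $\chi$ a constant doublet. It gives
\[
{\cal S}_V=N_c|\chi|^2\left[\int_{r<R}d^3x\,B^0+\frac{2\sin^3P}{3\pi}\right],\qquad {\cal S}_a=-N_c|\chi|^2\,\frac{2\sin^3P}{3\pi}.
\]
The summed density is $N_c|\chi|^2B^0$. For $N_c=3$ one has $1-D_{88}=3|\chi|^2$ at this order, so we recover the term $(1-D_{88}){\cal B}$ of Ref.~\cite{kwg}.

{\em Heavy kaon.} Short paths are free Brownian loops, with variance $T/6$ per dimension about their mean. In Eq.~(\ref{cov}) we may then replace
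\[
\int d{\cal P}\to2\int d^3x\int\frac{dT\,e^{-m_K^2T}}{(4\pi T)^2},\qquad
\overline{\varphi V}-\overline\varphi\,\overline V\to\frac T6\,\nabla\varphi\cdot\nabla V .
\]
Taking $\varphi=r^2$ gives $\langle r^2\rangle_c=-N_cE_1/16\pi^2f_\pi^2$, where $E_1=E_1(m_K^2T_0)$.

For the anomalous term put $c=\cos P$. By Eq.~(\ref{A}), the sum in Eq.~(\ref{Sa}) divided by $R^2$ equals $\delta{\cal E}/\delta c(R)$, where ${\cal E}$ is the kaon vacuum energy and $V$ and $W$ are held fixed. The leading $c$-dependent term comes from the heat-kernel coefficient $\frac1{12}{\rm tr}\,[D_i,D_j]^2$~\cite{heat}:
\[
{\cal E}=\frac{E_1}{48\pi}\int dr\left[2c'^2+\frac{(1-c^2)^2}{r^2}\right].
\]
Therefore
\[
{\cal S}_a(R)=\frac{N_cE_1}{144\pi^3f_\pi^2}\,\sin P\left[c''+\frac{c\sin^2P}{R^2}\right].
\]
One integration by parts gives $\langle r^2\rangle_a=-N_cE_1(X-\pi/2)/72\pi^3f_\pi^2$. Adding the two terms yields Eq.~(\ref{heavy}).

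{\em Light kaon.} This is a matching calculation to leading logarithmic accuracy. At $m_K=m_\pi=0$ the static equation has the solutions $\cos(P/2)$ and $n\sin(P/2)$, generated by axial and vector SU(3) transformations. Both have the same overlap with $V$:
\[
v=\int d^3x\,V\cos^2(P/2)=\int d^3x\,V\sin^2(P/2)=\frac{N_c}{8f_\pi^2}.
\]
At large distances $P\to C/r^2$, with $C=3g_A/8\pi f_\pi^2$.

For $|\omega|a\ll1$ the first solution scatters in first order in $2i\omega V$. The second is normalizable and gives a pole $1/(2i\omega v)$. For $r\gg a$ the leading terms odd in $\omega$ are thus
\[
{\rm tr}\,{\cal G}(\vec x,\vec x)\simeq2e^{-2qr}\left[-\frac{2i\omega v}{(4\pi r)^2}+\frac{C^2(1+qr)^2}{4r^4}\,\frac1{2i\omega v}\right].
\]
Other partial waves carry further powers of $qa$. Multiplying by $-2i\omega$ and integrating with weight $r^2$ gives
\[
\langle r^2\rangle_s\simeq-\int_{|\omega|<1/a}\frac{d\omega}{2\pi}\left[\frac{N_c\,\omega^2}{16\pi f_\pi^2q^3}+\frac{20\pi f_\pi^2C^2}{N_c\,q}\right],
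\]
which is Eq.~(\ref{light}). The currents $J_V$ and $J_a$ involve only the part of ${\cal G}$ even in $\omega$ and carry extra powers of $P$. They add no logarithm of $m_K$.

\begin{thebibliography}{99}
\bibitem{km} D. B. Kaplan and A. Manohar, Nucl. Phys. B {\bf 310}, 527 (1988).
\bibitem{lat} C. Alexandrou {\em et al.}, arXiv:2603.26600.
\bibitem{jaffe} R. L. Jaffe, Phys. Lett. B {\bf 229}, 275 (1989).
\bibitem{loops} W. Koepf, E. M. Henley and S. J. Pollock, Phys. Lett. B {\bf 288}, 11 (1992); M. J. Musolf and M. Burkardt, Z. Phys. C {\bf 61}, 433 (1994).
\bibitem{chpt} M. J. Ramsey-Musolf and H. Ito, nucl-th/9607021; T. R. Hemmert, B. Kubis and U.-G. Mei{\ss}ner, nucl-th/9904076.
\bibitem{kwg} H.-Ch. Kim, T. Watabe and K. Goeke, Nucl. Phys. A {\bf 616}, 606 (1997), hep-ph/9606440.
\bibitem{skg} A. Silva, H.-Ch. Kim and K. Goeke, Phys. Rev. D {\bf 65}, 014016 (2002); hep-ph/0210189.
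\bibitem{ya} H. Yabu and K. Ando, Nucl. Phys. B {\bf 301}, 601 (1988); N. W. Park, J. Schechter and H. Weigel, Phys. Rev. D {\bf 43}, 869 (1991); H. Weigel, A. Abada, R. Alkofer and H. Reinhardt, Phys. Lett. B {\bf 353}, 20 (1995).
\bibitem{cc} A. Cherman and T. D. Cohen, hep-ph/0701143.
\bibitem{sw} N. N. Scoccola and H. Walliser, hep-ph/9805340.
\bibitem{ck} C. G. Callan and I. R. Klebanov, Nucl. Phys. B {\bf 262}, 365 (1985).
\bibitem{fk} B. Simon, {\em Functional Integration and Quantum Physics} (Academic Press, 1979); H. Hess, R. Schrader and D. A. Uhlenbrock, Duke Math. J. {\bf 44}, 893 (1977); C. Schubert, Phys. Rep. {\bf 355}, 73 (2001).
\bibitem{review} C. V. Christov {\em et al.}, Prog. Part. Nucl. Phys. {\bf 37}, 91 (1996).
\bibitem{weigel} H. Weigel, Int. J. Mod. Phys. A {\bf 11}, 2419 (1996).
\bibitem{am} M. F. Atiyah and N. S. Manton, Phys. Lett. B {\bf 222}, 438 (1989).
\bibitem{witten} E. Witten, Nucl. Phys. B {\bf 223}, 422 (1983).
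\bibitem{heat} D. V. Vassilevich, Phys. Rep. {\bf 388}, 279 (2003).
\end{thebibliography}

\end{document}
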